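\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cri}{\mathsf{cr}}
\newcommand{\ol}{\overline}
\newcommand{\malpha}{\overline{\alpha}}

\title{Resonance on spheres by way of based loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hingston and Rademacher proved that on a Riemannian or Finsler sphere of
dimension $n>2$, and over any field, the critical level of a homology or
cohomology class of the free loop space stays within bounded distance of a
fixed multiple of its degree. We give a short proof, valid for $n\geq2$ and
with an explicit bound. For based loops the estimate comes from joining and
cutting. It is carried over to free loops by a single operator, which inserts
a loop of bounded length. Only classical algebraic topology is assumed.
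\end{abstract}

\keywords{free loop space, based loop space, critical level, mean frequency,
resonance}
\subjclass[2020]{53C22; 58E10; 55P35}
\maketitle
\tableofcontents

\section{Introduction and Statement of Results}
\label{sec:introduction}

Let $g$ be a Riemannian or Finsler metric, possibly non-reversible, on $S^n$,
$n\geq2$. All homology and cohomology classes are homogeneous and have
coefficients in a field $G$. On the space $\Lambda$ of $H^1$ loops
$\gamma:\mathbb{R}/\mathbb{Z}\to S^n$ we have the length $\ell$ and the function
$F(\gamma)=(\int_0^1\Vert\gamma'\Vert^2\,dt)^{1/2}$. Nonzero classes
$X\in H_*(\Lambda)$ and $\xi\in H^*(\Lambda)$ have \emph{critical levels}
\begin{align*}
\cri(X)&=\inf\{a: X\text{ comes from }H_*(\{F\leq a\})\},\\
\cri(\xi)&=\sup\{a: \xi\text{ restricts to zero on }\{F<a\}\}.
\end{align*}
By a \emph{bigon} we mean a loop that runs from a point to its antipode along
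half a great circle and comes back along half a great circle. Let $K$ be the
largest $g$-length of a bigon.

\begin{theorem}\label{thm:resonance}
\textsc{(Resonance Theorem)}
There is a number $\malpha=\malpha_{g,G}>0$ such that
\[
\left|\deg(X)-\malpha\,\cri(X)\right|\leq\malpha\,K
\]
for every nonzero class $X$ in $H_*(\Lambda)$ or $H^*(\Lambda)$.
\end{theorem}

For $n>2$, and with a different bound, this is the main theorem of Hingston
and Rademacher~\cite[Thm.~1.1]{HR}, who call $\malpha$ the \emph{global mean
frequency}. We read off $\malpha$ from the space $\Omega\subset\Lambda$ of loops
based at a point $p$. Its homology has one generator $x^k$ in each degree
$k(n-1)$. Let $c_k$ be the infimum of the numbers $a>0$ such that $x^k$ is
represented by a cycle of based loops of length less than $a$.

\begin{theorem}\label{thm:based}
\textsc{(Based Resonance Theorem)}
There is a number $\mu>0$ such that
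\[
k\mu\leq c_k\leq(k+1)\mu\qquad\text{for all }k\geq0 .
\]
\end{theorem}

We will prove Theorem~\ref{thm:resonance} with $\malpha=(n-1)/\mu$.

The proof in~\cite{HR} compares a subadditive sequence of levels, obtained
from the Chas--Sullivan product~\cite{CS}, with a superadditive one, obtained
from the cohomology product of Sullivan~\cite{Su} and
Goresky--Hingston~\cite{GH}. It needs the structure of both rings, a duality
between them, and a computation of the Batalin--Vilkovisky operator. Cieliebak,
Oancea and Shelukhin~\cite{COS} extend this method, using Rabinowitz loop
homology, to certain projective spaces and to $S^2$ in characteristic two.
Chen, Deng and Zhang~\cite{CDZ} obtain resonance over $\mathbb{F}_2$ for
Riemannian metrics on spheres and simply connected projective spaces; for
spheres they name a September 2026 preprint of OpenAI as an antecedent of
their work. They treat based loops first. To reach free loops they prove, by
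a chain level construction, a filling estimate that is uniform in the degree,
and then apply a Mayer--Vietoris argument.

Several of our ingredients come from this literature. Playing subadditivity
against superadditivity is the idea of~\cite{HR}, and it is applied to based
loops in~\cite{CDZ}. The cutting operation of Section~\ref{sec:mean} is a
version of the based coproduct of~\cite{Su,GH}. Cutting away from the base
point, and formula~\eqref{eq:coproduct}, can be found in Clivio~\cite{Cl}. The
operator $B$ of Lemma~\ref{lem:insertion} is modelled on the loop bracket
of~\cite{CS} with a fixed class. Such brackets were used by Shelukhin~\cite{Sh}
to bound spectral norms, and his condition of string point invertibility is
linked to resonance in~\cite{COS}.

The simplification offered here is the passage from $\Omega$ to $\Lambda$ by
$B$ alone. We need $B$ only on based classes and only modulo $\Omega$, where
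its value can be read off from the definition. No ring structure on the
homology or cohomology of $\Lambda$ is used, nor any Morse theory, filling
estimate or chain level construction. No result of the papers just cited is
assumed.

\smallskip
\textsc{Organization of the paper}
\smallskip

Section~\ref{sec:discussion} explains the argument informally, and
Section~\ref{sec:critical} sets up the tools. Theorem~\ref{thm:based} is proved
in Section~\ref{sec:mean}. In Section~\ref{sec:proof} we deduce
Theorem~\ref{thm:resonance} from it and from two lemmas, whose proofs occupy
Section~\ref{sec:lemmas}. Appendix~A contains a routine comparison of length
and energy.

\section{Discussion of the Resonance Theorem}
\label{sec:discussion}

\textsc{Two series of classes:}
The exact sequence of the pair $(\Lambda,\Omega)$ sorts the homology of
$\Lambda$ into two series. A class of the first series is represented by based
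loops, so Theorem~\ref{thm:based} bounds its level from above. A class of the
second series yields a nonzero based class when we keep only the loops that
start at a given point, so Theorem~\ref{thm:based} bounds its level from below.
The two missing bounds follow together if we can map the first series onto the
second, apart from the lowest degrees, at a bounded cost in length and degree.

Rotating the loops almost does this. However, it produces a coefficient that
grows with the degree and can vanish in $G$; compare~\cite[Sec.~5]{HR}. We
attach a bigon to each loop and move the starting point around the bigon only.
To close up this family we slide the bigon back along the loop, which does not
move the starting point at all. The resulting coefficient is $\pm1$ or $\pm2$
in every degree where it is needed.

\smallskip
\textsc{Example:}
For the round metric of curvature $1$ we have $K=2\pi$ and
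$c_k=2\pi\lceil k/2\rceil$. Hence $\mu=\pi$ and $\malpha=(n-1)/\pi$, and both
bounds in Theorem~\ref{thm:based} are attained.

\section{Critical levels, paths, and intersections}
\label{sec:critical}

\textsc{Paths:}
To make concatenation associative we let the duration of a path vary. A
\emph{path} is an $H^1$ map $[0,T]\to S^n\subset\mathbb{R}^{n+1}$ with $T\geq0$.
Paths are extended by constants to $[0,\infty)$ and given the metric
$|T_1-T_2|+\Vert\gamma_1-\gamma_2\Vert_\infty+\Vert\gamma_1'-\gamma_2'\Vert_{L^2}$.
We measure time in fractions of $T$. Thus, for $s,t\in I=[0,1]$, we write
$\gamma(t)$ for the point reached at time $tT$, and $\gamma_{[s,t]}$ for the
subpath between the times $sT$ and $tT$. Juxtaposition denotes concatenation,
and $\ol\gamma$ is the reversed path. These operations and the length are
continuous.

From now on $\Lambda$ and $\Omega$ consist of closed paths of any duration. Put
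$\Lambda^a=\{\gamma\in\Lambda:\ell(\gamma)<a\}$ and
$\Omega^a=\Omega\cap\Lambda^a$. By Appendix~A the homology is unchanged, and
\[
\cri(X)=\inf\{a>0: X\text{ comes from }H_*(\Lambda^a)\}.
\]
We use this formula for $X=0$ as well. Levels do not change under
multiplication by a nonzero scalar, and
$\cri(X+Y)\leq\max\{\cri(X),\cri(Y)\}$. Since cycles have compact support, a
class that comes from $\Lambda^a$ has level strictly less than $a$, and the same
holds for $\Omega^a$.

Over a field, a cohomology class restricts to zero on a subspace exactly when
it annihilates the homology of that subspace. Therefore
\begin{equation}\label{eq:duality}
\cri(\xi)=\inf\{\cri(X):X\in H_{\deg\xi}(\Lambda),\ \xi(X)\neq0\},
\end{equation}
and it suffices to prove Theorem~\ref{thm:resonance} for homology.

\smallskip
\textsc{Homology of $\Omega$:}
We quote two classical facts. The second holds because $\Lambda$ fibres over
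$S^n$ with fibre $\Omega$.
\begin{itemize}
\item[(A)] (Bott--Samelson~\cite{BS}) Under concatenation, $H_*(\Omega)$ is the
polynomial ring $G[x]$ on a class $x$ of degree $n-1$.
\item[(B)] (Wang; see~\cite[Ch.~8, \S5]{Sp}) For all $d$ we have
$H_d(\Lambda,\Omega)\cong H_{d-n}(\Omega)$.
\end{itemize}
For a round unit tangent vector $v$, let $\sigma_v$ be the half great circle,
of duration $\pi$, with initial velocity $v$. Let $\Sigma\cong S^{n-1}$ be the
sphere of such vectors at $p$. Fix $o\in\Sigma$ and put
$u_v=\sigma_v\ol\sigma_o\in\Omega$ for $v\in\Sigma$. The map
\begin{equation}\label{eq:sweep}
(\Sigma\times I,\Sigma\times\partial I)\longrightarrow(S^n,p),\qquad
(v,t)\longmapsto u_v(t),
\end{equation}
is a homeomorphism over the complement of the arc $\sigma_o$, so it has degree
$\pm1$. Hence $u_*[\Sigma]\neq0$, and we may take $x=u_*[\Sigma]$. Then $x^k$ is
represented by the family $u_{v_1}\cdots u_{v_k}$, parametrized by $\Sigma^k$.
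The degree also shows that every cycle representing $x$ contains a loop through
$-p$. Thus $c_1>0$, while $c_0=0$.

The family of bigons $\sigma_v\ol\sigma_w$, $(v,w)\in\Sigma^2$, is homotopic to
the family $u_v\ol u_w$. Reversal is an involution, so it sends $x$ to $\pm x$.
Consequently
\begin{equation}\label{eq:bigons}
\text{the bigons at $p$ represent }\pm x^2,\quad\text{and}\quad c_2\leq K .
\end{equation}

\smallskip
\textsc{Intersection with a point:}
Given $\delta>0$, choose a small open round ball $D$ that misses $\sigma_o$. We
take it so close to $p$ that, for $z\in D$, the short great circle arc $\rho_z$
from $p$ to $z$ satisfies $\ell(\rho_z)+\ell(\ol\rho_z)<\delta$. Let $q$ be the
centre of $D$, and let $\tau$ be the orientation class in $H^n(D,D-q)$.

For a map of pairs $e:(Z,Z_0)\to(S^n,p)$ put $Z_D=e^{-1}(D)$ and
$Z_q=e^{-1}(q)$. Excision and the cap product with $e^*\tau$ define
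\[
e^!:H_d(Z,Z_0)\longrightarrow H_d(Z,Z-Z_q)\cong H_d(Z_D,Z_D-Z_q)
\longrightarrow H_{d-n}(Z_D).
\]
This homomorphism is natural for maps of pairs over $S^n$. We will evaluate it
only in the following case. Let $Z$ be a compact oriented manifold with boundary
$Z_0$. Suppose that $Z_D$ is a finite disjoint union of products $N_i\times D$,
where the $N_i$ are closed connected oriented manifolds and $e$ is the
projection. Then $[Z]$ restricts to $\sum\pm[N_i]\times[D,D-q]$, so
\begin{equation}\label{eq:intersection}
e^![Z]=\sum_i\pm[N_i\times q].
\end{equation}

\section{The mean critical level for based loops}
\label{sec:mean}

\begin{lemma}\label{lem:cut}
\textsc{(Joining and Cutting Lemma)} For all $k,l\geq0$,
\[
c_{k+l}\leq c_k+c_l\leq c_{k+l+1}.
\]
\end{lemma}

\begin{proof}
The first inequality holds because concatenation maps $\Omega^a\times\Omega^b$
into $\Omega^{a+b}$.

For the second, fix $\delta>0$ and let $Z=\Omega\times I$,
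$Z_0=\Omega\times\partial I$ and $e(\gamma,t)=\gamma(t)$. Define
$\kappa:Z_D\to\Omega\times\Omega$ by
\[
\kappa(\gamma,t)=\left(\gamma_{[0,t]}\,\ol\rho_z\,,\ \rho_z\,\gamma_{[t,1]}\right),
\qquad z=\gamma(t).
\]
The two loops have total length less than $\ell(\gamma)+\delta$. For
$y\in H_*(\Omega)$ put $\lambda(y)=\kappa_*e^!(y\times[I])$.

We compute $\lambda(x^m)$ on the family $u_{v_1}\cdots u_{v_m}$. Since
\eqref{eq:sweep} is a homeomorphism over $D$, the preimage of $D$ in
$\Sigma^m\times I$ consists of $m$ copies of $\Sigma^{m-1}\times D$, one for each
factor $u_{v_i}$. On the $i$-th copy of $\Sigma^{m-1}\times q$ the map $\kappa$ is
\[
\left(u_{v_1}\cdots u_{v_{i-1}}\,\omega\,,\ \omega'\,u_{v_{i+1}}\cdots u_{v_m}\right),
\]
where $\omega,\omega'\in\Omega$ are fixed loops. As $\Omega$ is connected,
\eqref{eq:intersection} gives
\begin{equation}\label{eq:coproduct}
\lambda(x^m)=\sum_{i=1}^m\pm\,x^{i-1}\times x^{m-i}.
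\end{equation}

Now let $m=k+l+1$, and suppose that $x^m$ comes from $\Omega^a$ with
$a+\delta\leq c_k+c_l$. By naturality, $\lambda(x^m)$ comes from the set of pairs
of total length less than $c_k+c_l$. This set lies in the union of the open sets
$\Omega^{c_k}\times\Omega$ and $\Omega\times\Omega^{c_l}$. By the K\"unneth
theorem, $\lambda(x^m)$ therefore maps to zero in
\[
H_*(\Omega,\Omega^{c_k})\otimes H_*(\Omega,\Omega^{c_l}).
\]
But one of its bihomogeneous components is $\pm x^k\otimes x^l$. This is not
zero, because $x^k$ does not come from $\Omega^{c_k}$ and $x^l$ does not come from
$\Omega^{c_l}$. The contradiction shows that $c_m+\delta\geq c_k+c_l$, and
$\delta$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:based}]
For $k\geq0$ and $l\geq1$, repeated use of Lemma~\ref{lem:cut} gives
\[
l\,c_k\leq c_{l(k+1)-1}\leq c_{l(k+1)}\leq(k+1)\,c_l .
\]
So $\mu=\inf_{l\geq1}c_l/l$ satisfies $k\mu\leq c_k\leq(k+1)\mu$. In particular
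$\mu\geq c_1/2>0$.
\end{proof}

\section{Proof of the Resonance Theorem}
\label{sec:proof}

We work with the exact sequence
\[
H_d(\Omega)\overset{i_*}{\longrightarrow}H_d(\Lambda)
\overset{j_*}{\longrightarrow}H_d(\Lambda,\Omega)
\overset{\partial}{\longrightarrow}H_{d-1}(\Omega).
\]
For $\beta,\gamma\in\Omega$ and $t\in I$ let
\[
R(\beta,\gamma,t)=\beta_{[t,1]}\,\gamma\,\beta_{[0,t]}\in\Lambda .
\]
This is the loop $\beta\gamma$ with its starting point moved along $\beta$. It lies
in $\Omega$ for $t=0$ and $t=1$. Hence classes $y,y'\in H_*(\Omega)$ determine a
class
\[
R(y,y')=R_*(y\times y'\times[I])\in H_*(\Lambda,\Omega).
\]
For $m\geq1$ put
\[
r_m=R(x,x^{m-1})\in H_{m(n-1)+1}(\Lambda,\Omega),\qquad
\varepsilon_m=(-1)^{(n-1)(m-1)}\in G .
\]
The next two lemmas are proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:rotation}
\textsc{(Rotation Lemma)}
\begin{itemize}
\item[(a)] The classes $r_m$ form a basis of $H_*(\Lambda,\Omega)$.
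\item[(b)] If $j_*X$ is a nonzero multiple of $r_m$, then $\cri(X)\geq c_{m-1}$.
\item[(c)] $\partial r_m=\pm(1-\varepsilon_m)\,x^m$, and
$R(x^2,x^{m-2})=(1+\varepsilon_m)\,r_m$ for $m\geq2$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:insertion}
\textsc{(Insertion Lemma)} Let $s=1$ if $G$ has characteristic $2$, and $s=2$
otherwise. There is a linear map $B:H_*(\Lambda)\to H_{*+s(n-1)+1}(\Lambda)$ such
that, for all $X\in H_*(\Lambda)$ and $y\in H_*(\Omega)$,
\[
\cri(BX)\leq\cri(X)+K,\qquad j_*B\,i_*y=\pm R(x^s,y).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:resonance}]
In every characteristic we have $s\neq0$ and $\varepsilon_{m+s}=\varepsilon_m$ in
$G$. The two lemmas give
\begin{equation}\label{eq:key}
j_*B\,i_*x^{m-s}=\pm s\,r_m\neq0\qquad\text{if }m\geq s\text{ and }\varepsilon_m=1 .
\end{equation}
Also $2\mu\leq c_2\leq K$ by~\eqref{eq:bigons}. Let $X\in H_d(\Lambda)$ be nonzero,
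and put $L=\mu d/(n-1)$. We show that $|\cri(X)-L|\leq K$.

\smallskip
\emph{Case 1: $j_*X=0$.} After scaling, $X=i_*x^k$, and $L=k\mu$. Thus
\[
\cri(X)\leq c_k\leq L+\mu\leq L+K .
\]
For the lower bound we may assume $k\geq1$. Since $i_*x^k\neq0$, exactness and
Lemma~\ref{lem:rotation}(c) force $\varepsilon_k=1$. By~\eqref{eq:key}, $j_*BX$ is
a nonzero multiple of $r_{k+s}$. Lemma~\ref{lem:rotation}(b) now gives
\[
L\leq c_{k+s-1}\leq\cri(BX)\leq\cri(X)+K .
\]

\emph{Case 2: $j_*X\neq0$.} After scaling, $j_*X=r_m$. Then $d=m(n-1)+1$, so
$m\mu\leq L\leq(m+1)\mu$. By Lemma~\ref{lem:rotation}(b),
\[
\cri(X)\geq c_{m-1}\geq(m-1)\mu\geq L-K .
\]
For the upper bound we find a class $Y$ with $j_*Y=r_m$ and $\cri(Y)\leq L+K$.
If $m=1$, take a multiple of the class of the sphere of constant loops. This
class has level $0$, and it is nonzero modulo $\Omega$ because evaluation sends
it to the generator of $H_n(S^n,p)$. If $m\geq2$, note that $\partial r_m=0$
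forces $\varepsilon_m=1$. By~\eqref{eq:key} we can take for $Y$ a multiple of
$B\,i_*x^{m-s}$, and then
\[
\cri(Y)\leq c_{m-s}+K\leq m\mu+K\leq L+K .
\]
The class $X-Y$ is zero or falls under Case~1, so its level is at most $L+K$ as
well. Hence $\cri(X)\leq L+K$.

\smallskip
Multiplying by $\malpha=(n-1)/\mu$ proves the theorem for homology. The
statement for cohomology follows by~\eqref{eq:duality}.
\end{proof}

\section{Proof of the Rotation Lemma and the Insertion Lemma}
\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:rotation}]
The class $r_m$ is represented by
\[
f:\Sigma^m\times I\to\Lambda,\qquad
f(\mathbf v,t)=R(u_{v_1},\,u_{v_2}\cdots u_{v_m},\,t).
\]

(a), (b). Fix $\delta>0$ and take $(Z,Z_0)=(\Lambda,\Omega)$ and
$e(\gamma)=\gamma(0)$. Define $h:Z_D\to\Omega$ by
$h(\gamma)=\rho_z\,\gamma\,\ol\rho_z$, where $z=\gamma(0)$. We have
$e(f(\mathbf v,t))=u_{v_1}(t)$, so the preimage of $D$ in $\Sigma^m\times I$ is a
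single copy of $\Sigma^{m-1}\times D$. On $\Sigma^{m-1}\times q$ the map
$h\circ f$ is $\omega'u_{v_2}\cdots u_{v_m}\omega$, where
$\omega,\omega'\in\Omega$ are fixed loops. By~\eqref{eq:intersection},
\[
h_*e^!r_m=\pm x^{m-1}.
\]
In particular $r_m\neq0$, and (a) follows from facts (A) and (B). If $X$ is as in
(b) and comes from $\Lambda^a$, then $h_*e^!j_*X$ is a nonzero multiple of
$x^{m-1}$, and by naturality it comes from $\Omega^{a+\delta}$. Since $\delta$ is
arbitrary, (b) follows.

(c). The cyclic shift $\theta(v_1,\dots,v_m)=(v_2,\dots,v_m,v_1)$ of $\Sigma^m$
has degree $(-1)^{(n-1)(m-1)}$. The family $f(\mathbf v,0)$ represents $x^m$, and
$f(\mathbf v,1)=f(\theta\mathbf v,0)$. This gives the formula for $\partial r_m$.
The class $R(x^2,x^{m-2})$ is represented by
\[
R(u_{v_1}u_{v_2},\,u_{v_3}\cdots u_{v_m},\,t)=
\begin{cases}
f(\mathbf v,2t), & t\leq1/2,\\
f(\theta\mathbf v,2t-1), & t\geq1/2 .
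\end{cases}
\]
The two halves contribute $r_m$ and $\varepsilon_mr_m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:insertion}]
Let $E\to S^n$ be the bundle of all bigons $\sigma_v\ol\sigma_w$, projected to
their starting points. It is the fibre product of two copies of the round unit
tangent bundle, and its fibre over $p$ is $\Sigma^2$.

\smallskip
\emph{Step 1: lifting classes to $E$.}
If $s=2$, let $\eta=1\in H^0(E)$. If $s=1$, the Euler class of $S^n$ vanishes in
$G$, because the Euler number is even. By the Gysin sequence, the unit tangent
bundle then has a cohomology class of degree $n-1$ that restricts to the
orientation class of each fibre. Let $\eta\in H^{n-1}(E)$ be its pullback by the
second vector $w$. The class $\phi=\eta|_{\Sigma^2}\cap[\Sigma^2]$ is $[\Sigma^2]$
if $s=2$, and $[\Sigma\times o]$ if $s=1$. By~\eqref{eq:bigons} and the definition
of $x$, its image in $H_*(\Omega)$ is $\pm x^s$ in both cases.

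For any pair $(Z,Z_0)$ and any map $e:Z\to S^n$, the pullback $e^*E\to Z$ is a
tower of two oriented $(n-1)$-sphere bundles. Each has a Gysin homomorphism,
which maps the homology of the base to that of the total space and raises
degrees by $n-1$; see~\cite[Ch.~5, \S7]{Sp}. Composing the two and capping with
$\eta$, we obtain
\[
P:H_d(Z,Z_0)\longrightarrow H_{d+s(n-1)}(e^*E,\,e^*E|_{Z_0}).
\]
This homomorphism is natural for maps over $S^n$. If $e$ is constant with value
$p$, then $e^*E=Z\times\Sigma^2$ and $P(y)=\pm y\times\phi$.

\smallskip
\emph{Step 2: the operator.}
Let $C$ be the circle obtained from $[-1,1]$ by identifying the endpoints. On
$Z=\Lambda\times C$ put $e(\gamma,t)=\gamma(0)$ for $t\geq0$ and
$e(\gamma,t)=\gamma(-t)$ for $t\leq0$. A point of $e^*E$ is a triple
$(\gamma,t,\beta)$, where $\beta$ is a bigon starting at $e(\gamma,t)$. Define
$\Psi:e^*E\to\Lambda$ by
\[
\Psi(\gamma,t,\beta)=
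\begin{cases}
\beta_{[t,1]}\;\gamma\;\beta_{[0,t]}, & 0\leq t\leq1,\\
\gamma_{[0,-t]}\;\beta\;\gamma_{[-t,1]}, & -1\leq t\leq0 .
\end{cases}
\]
Both lines give $\beta\gamma$ at $t=0$, and they give $\gamma\beta$ at $t=\pm1$. So
$\Psi$ is well defined and continuous. Set
\[
BX=\Psi_*P(X\times[C]).
\]
The loop $\Psi(\gamma,t,\beta)$ has length
$\ell(\gamma)+\ell(\beta)\leq\ell(\gamma)+K$. By naturality of $P$, if $X$ comes
from $\Lambda^a$ then $BX$ comes from $\Lambda^{a+K}$. This is the first assertion.

\smallskip
\emph{Step 3: the value on based classes.}
Let $y\in H_*(\Omega)$. By naturality we may compute $B\,i_*y$ over
$\Omega\times C$. Over the subspace $\Omega\times[-1,0]$ the map $\Psi$ takes its
values in $\Omega$. Modulo this subspace, $y\times[C]$ is the image of
\[
y\times[I]\in H_*(\Omega\times I,\Omega\times\partial I).
\]
On $\Omega\times I$ the map $e$ is constant with value $p$, and
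$\Psi(\gamma,t,\beta)=R(\beta,\gamma,t)$. Hence
\[
j_*B\,i_*y=\pm\Psi_*(y\times[I]\times\phi)=\pm R(x^s,y).\qedhere
\]
\end{proof}

\section{Appendix A}
\label{sec:appendix}

We justify the change of model made in Section~\ref{sec:critical}. Rescaling a
path of duration $T$ to duration $(1-t)T+t$, for $t\in I$, deforms the closed
paths onto those of duration $1$. This deformation preserves lengths and
starting points. It is continuous also at $T=0$, since for $T\leq1$ it does not
increase the $L^2$ norm of the derivative. So we may work with loops of duration
$1$, and it remains to prove the following standard fact.

\begin{lemma}
For every $a$, the sets $\{F<a\}$ and $\{\ell<a\}$ carry the same classes of
$H_*(\Lambda)$.
\end{lemma}

\begin{proof}
One inclusion follows from $\ell\leq F$. Conversely, a cycle in $\{\ell<a\}$ is a
compact family, so it satisfies $\ell+\varepsilon<a$ for some $\varepsilon>0$, and
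it is equicontinuous. For large $N$, the usual broken geodesic homotopy
(cf.~\cite[\S16]{Mi}) replaces each loop on each interval $[(i-1)/N,i/N]$ by the
short minimizing geodesic from its initial to its final point. Let $\ell_i$ be
the length of the $i$-th side of the resulting polygon, so that
$\sum\ell_i\leq\ell$. Now change the times allotted to the sides linearly, until
they are proportional to the numbers $\ell_i+\varepsilon/N$. The final loop has
speed at most $\ell+\varepsilon<a$. Thus the cycle is homotopic in $\Lambda$ to a
cycle in $\{F<a\}$.
\end{proof}

\end{document}
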